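\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm1}{Theorem 6.1}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\DR}{\mathtt{DR}}
\newcommand{\pr}{\mathtt{pr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oC}{\overline{C}}

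\begin{document}

\title{A short proof of formality for algebroid stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the formality theorem for gerbes of Bressler, Gorokhovsky, Nest and Tsygan from Kontsevich's theorem for
$\mathbb{R}^n$. The required $L_\infty$-quasi-isomorphism is given by a single formula, and no operads are used.
\end{abstract}

\maketitle

\section{Introduction}
The formality theorem of M.~Kontsevich \cite{K} classifies the deformations of the algebra of functions on a manifold
by formal Poisson structures. P.~Bressler, A.~Gorokhovsky, R.~Nest and B.~Tsygan \cite{BGNT09, BGNT15} showed that,
when the algebra is replaced by a gerbe, the Schouten algebra acquires a ternary operation determined by the class of
the gerbe, and Poisson structures become twisted in the sense of \cite{SW}.

In this paper we give a simpler proof of their result. Let $X$ be a smooth manifold and $\cO_X$ its sheaf of complex
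valued smooth functions. A twisted form $\cS$ of $\cO_X$ has a class $[\cS]_{dR}\in H^3_{dR}(X)$ and a $2$-groupoid of
deformations $\Def(\cS)(R)$ over each Artin algebra $R$. A closed $3$-form $H$ defines the $L_\infty$-algebra
$\fs(\cO_X)_H$ of multivector fields, whose only operations are the Schouten bracket and the ternary contraction with
$H$.

\begin{thm1}
Let $\cS$ be a twisted form of $\cO_X$ and let $H$ be any closed $3$-form in the class $[\cS]_{dR}$. Then there are
equivalences of $2$-groupoids
\[
\MC^2(\fs(\cO_X)_H\otimes\fm_R)\cong\Def(\cS)(R),
\]
natural in the Artin algebra $R$ with maximal ideal $\fm_R$.
\end{thm1}

Like \cite{BGNT09, BGNT15}, we start from the differential graded Lie algebra (DGLA) of \cite{BGNT08} which controls
$\Def(\cS)$. It consists of forms with values in Hochschild cochains on jets, twisted by a jet valued $2$-form $B$.
The problem is to compare it with $\fs(\cO_X)_H$. In \cite{BGNT09, BGNT15} this is done by a chain of
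quasi-isomorphisms taken from \cite{DTT}, each of which has to commute with the adjoint action of functions. That
argument rests on the homotopy Gerstenhaber structure on cochains, hence on the Deligne conjecture and the formality
of the operad of little discs, and on the bar and cobar constructions for Gerstenhaber algebras.

We observe that commutation with the adjoint action of functions is unnecessary. One can twist Kontsevich's morphism
$K$ for $\mathbb{R}^n$ by $B$ together with the connection form $\Theta$ of the jet bundle. For degree reasons $K$
fixes $\Theta+B$. The curvature of $\Theta+B$ is $H$, which is constant along the fibers, and the higher components of
$K$ vanish on constants. The quasi-isomorphism we obtain is
\begin{equation}\label{eq:formula}
\pi\longmapsto K\bigl(\Theta+B+\varphi_\beta(j^\infty\pi)\bigr)-\Theta-B .
\end{equation}
Here $\varphi_\beta$ is the gauge transformation by a $2$-form $\beta$, and $B+\beta$ is a primitive of
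$\pr_1^*H-\pr_2^*H$ near the diagonal of $X\times X$. All that we need to know about the ternary operation and about
$\varphi_\beta$ follows from two short identities (Lemma \ref{lemma:identities}). These replace the computation in
the Chevalley complex made in \cite{BGNT09}.

The closest earlier work is that of P.~\v Severa \cite{S}, who associates a stack to a formal twisted Poisson
structure. The passage to $X\times X$, the gauge transformation by a primitive of $\pr_1^*H-\pr_2^*H$, and the use of
the compatibility of Kontsevich's morphism with constants are his ideas. He applies them to one structure at a time
and does not classify deformations of the gerbe. We show that, carried out on jets, they give a quasi-isomorphism onto
the DGLA of \cite{BGNT08}. Twisting by $\Theta$ is the globalization method of \cite{K, D}. Jets of multivector fields
are the intermediate step in \cite{BGNT09} as well, and Corollary \ref{cor:structure} and Lemma \ref{lemma:gauge} have
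counterparts there. For the action of $2$-forms on twisted Poisson structures and its $L_\infty$ versions see
\cite{SW, R, FZ, GMS}.

Apart from standard facts on jets, we quote three things: the homotopy invariance of $\MC^2$ (Section
\ref{sec:prelim}), the theorem of \cite{BGNT08} (Section \ref{sec:def}), and Kontsevich's theorem for $\mathbb{R}^n$
(Section \ref{sec:formality}). No result of \cite{BGNT09, BGNT15} is used, and the extension to complex manifolds in
\cite{BGNT15} is not considered. Section \ref{sec:twisted} constructs the morphism \eqref{eq:formula}, and Section
\ref{sec:application} deduces the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Manifolds are paracompact, and $n=\dim X$. We write $\cA^\bullet_X$ and $\cT_X$ for the sheaves of complex forms and
vector fields. Artin algebras are commutative local $\CC$-algebras with residue field $\CC$.

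Multivector fields $V^\bullet(\cO_X)=\bigwedge^\bullet\cT_X$ and Hochschild cochains are graded so that functions have
degree zero. Thus the Schouten and Gerstenhaber brackets have degree $-1$, and
\[
[u,v]=-(-1)^{(|u|-1)(|v|-1)}[v,u].
\]
For a vector field $\xi$ and a function $f$ we have $[\xi,f]=\xi(f)$. For a multivector $u$ the operator
$[u,\cdot\,]$ is a derivation of the wedge product of degree $|u|-1$. Coefficients from a graded commutative algebra
are written on the left, with $[\lambda u,\mu v]=(-1)^{(|u|-1)|\mu|}\lambda\mu[u,v]$. Repeated indices are summed.

\subsection{$L_\infty$-algebras}
We use the language of formal vector fields (\cite{K}, Section 4). Let $V$ be a graded vector space. A \emph{point} of
$V$ is an element $\pi$ of degree two of $\fn\otimes V$, where $\Lambda=\CC\oplus\fn$ is any finite dimensional graded
commutative algebra with nilpotent ideal $\fn$. A \emph{formal map} of degree $k$ from $V$ to $\widetilde V$ is a
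series
\[
f(\pi)=\sum_{r\geq1}\frac1{r!}f_r(\pi,\dots,\pi)\in(\fn\otimes\widetilde V)^{2+k},
\]
where the $f_r$ are graded symmetric multilinear maps from $V$ to $\widetilde V$, extended $\Lambda$-linearly. The
values of $f$ on points determine the $f_r$, by polarization. For homogeneous $v\in\Lambda\otimes V$ the derivative of
$f$ along $v$ is defined by
\[
f(\pi+\varepsilon v)=f(\pi)+\varepsilon f'_\pi(v),
\]
where $\varepsilon$ is a new parameter of degree $2-|v|$ with $\varepsilon^2=0$.

An $L_\infty$-structure on $V[1]$ is a formal map $Q$ of degree one from $V$ to itself with $Q'_\pi(Q(\pi))=0$. A DGLA
with differential $D$ corresponds to $Q(\pi)=D\pi+\frac12[\pi,\pi]$. An $L_\infty$-morphism from $(V[1],Q)$ to
$(\widetilde V[1],\widetilde Q)$ is a formal map $f$ of degree zero with
\begin{equation}\label{eq:morphism}
f'_\pi(Q(\pi))=\widetilde Q(f(\pi)).
\end{equation}
It is a quasi-isomorphism if $f_1$ is one.

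\subsection{Jets}\label{ss:jets}
Let $Y$ be the formal neighborhood of the diagonal in $X\times X$, with projections $\pr_1,\pr_2$. Local coordinates
on $X$ pull back to coordinates $x^i$ and $y^i$ on the first and second factors. The sheaf of functions on $Y$ is the
sheaf of jets $\cJ_X$, locally equal to $\cO_X[[y-x]]$. It is an $\cO_X$-algebra by means of $\pr_1^*$, and we regard
$\cA^\bullet_X$ as a subalgebra of $\cA^\bullet_X\otimes\cJ_X$ in this way. The map $\pr_2^*$ is the jet prolongation
$j^\infty$.

A form on $Y$ has type $(p,q)$ if it has degree $p$ in the $dx^i$ and degree $q$ in the $dy^i$. Thus
$\Omega_Y^{p,0}=\cA^p_X\otimes\cJ_X$. The de Rham differential of $Y$ is
\[
d=\nabla+\hd,\qquad \nabla=dx^i\frac{\partial}{\partial x^i},\qquad \hd=dy^i\frac{\partial}{\partial y^i},
\]
and $\nabla$ is the canonical flat connection on $\cJ_X$. Let $V^\bullet(\cJ_X)$ be the sheaf of multivector fields on
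$Y$ tangent to the second factor, that is, of jets of multivector fields on $X$. The connection $\nabla$ acts on it by
derivations of the product and of the $\cO_X$-linear Schouten bracket.

For a sheaf $\mathcal{F}$ with a flat connection, $\DR(\mathcal{F})$ denotes the complex
$\cA^\bullet_X\otimes\mathcal{F}$. Recall that the de Rham complex of the jets of a vector bundle is a fine resolution
of that bundle (the Spencer resolution; cf.\ \cite{D}, Section 3). In particular,
\begin{equation}\label{eq:spencer}
j^\infty\colon\Gamma(X;V^k(\cO_X))\to\Gamma(X;\DR(V^k(\cJ_X)))
\end{equation}
is a quasi-isomorphism for each $k\geq0$.

\subsection{Deligne groupoids}
For a nilpotent $L_\infty$-algebra $\fh$ let $\Sigma_\bullet(\fh)$ be the Kan complex of Maurer--Cartan elements of
$\fh$ with coefficients in polynomial forms on simplices. Getzler (\cite{G}, Section 5) defines a Kan subcomplex
$\gamma_\bullet(\fh)$, natural for strict morphisms, whose inclusion is a homotopy equivalence. If $\fh$ lies in
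degrees $\geq-1$, then $\gamma_\bullet(\fh)$ is the nerve of a weak $2$-groupoid \cite{G, Du}. Following
\cite{BGNT09}, we denote this $2$-groupoid by $\MC^2(\fh)$.

If $\fh$ is a DGLA, the same symbol denotes the strict $2$-groupoid of Deligne and Getzler. By the main theorem of
\cite{BGNT15b}, its nerve is connected with $\Sigma_\bullet(\fh)$ by canonical homotopy equivalences, so the two
meanings agree up to natural equivalence.

Finally, an $L_\infty$-quasi-isomorphism $\fs\to\fg$ induces a homotopy equivalence
$\Sigma_\bullet(\fs\otimes\fm_R)\to\Sigma_\bullet(\fg\otimes\fm_R)$, natural in $R$. This is Theorem 1.1 of \cite{DR}
for the filtration by powers of $\fm_R$. Passing to fundamental $2$-groupoids gives the following statement.

\begin{thm}\label{thm:invariance}
An $L_\infty$-quasi-isomorphism $\fs\to\fg$ between algebras concentrated in degrees $\geq-1$ induces equivalences
$\MC^2(\fs\otimes\fm_R)\cong\MC^2(\fg\otimes\fm_R)$, natural in $R$.
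\end{thm}

\section{Deformations of algebroid stacks}\label{sec:def}

\subsection{Twisted forms of $\cO$}\label{ss:forms}
A twisted form of $\cO_X$ is a stack $\cS$ of $\CC$-linear categories which is locally equivalent to the stack of line
bundles. It is classified by an element of $H^2(X;\cO_X^\times)$. The map
$j^\infty\circ\log\colon\cO_X^\times\to\DR(\cJ_X/\cO_X)$ sends this element to a class
\[
[\cS]\in H^2(\Gamma(X;\DR(\cJ_X/\cO_X))).
\]
The class $[\cS]_{dR}\in H^3_{dR}(X)$ is the image of $[\cS]$ under the connecting homomorphism of
\[
0\to\cA_X^\bullet\to\DR(\cJ_X)\to\DR(\cJ_X/\cO_X)\to0 .
\]
This homomorphism is injective, since $H^2(\Gamma(X;\DR(\cJ_X)))=0$ by \eqref{eq:spencer} with $k=0$. Hence:

\begin{lemma}\label{lemma:class}
Let $H$ represent $[\cS]_{dR}$, and let $B\in\Gamma(X;\cA^2_X\otimes\cJ_X)$ satisfy $\nabla B=H$. Then the image $\oB$
of $B$ in $\Gamma(X;\cA^2_X\otimes\cJ_X/\cO_X)$ is a cocycle representing $[\cS]$.
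\end{lemma}

\subsection{The controlling DGLA}
The objects of $\Def(\cS)(R)$ are flat $R$-linear stacks together with an equivalence of their reduction modulo
$\fm_R$ with $\cS$. The $1$- and $2$-morphisms are $R$-linear functors and natural transformations compatible with
these equivalences; see \cite{BGNT08}.

Let $\oC^\bullet(\cJ_X)$ be the sheaf of normalized, continuous, $\cO_X$-multilinear Hochschild cochains on $\cJ_X$,
with differential $\delta$. For $B\in\Gamma(X;\cA^2_X\otimes\cJ_X)$ with $\nabla\oB=0$ put
\[
\fg_\DR(\cJ_X)_{\oB}=\bigl(\Gamma(X;\cA_X^\bullet\otimes\oC^\bullet(\cJ_X))[1],\ \nabla+\delta+[B,\cdot\,]\bigr).
\]
This is a DGLA. It depends only on $\oB$, because $\cA^\bullet_X$ is central.

\begin{thm}[\cite{BGNT08}, Theorem 1]\label{thm:BGNT}
If $\oB$ represents $[\cS]$, there are equivalences
$\MC^2(\fg_\DR(\cJ_X)_{\oB}\otimes\fm_R)\cong\Def(\cS)(R)$, natural in $R$.
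\end{thm}

\section{Formality}\label{sec:formality}

\subsection{Kontsevich's morphism}
Let $z^1,\dots,z^n$ be linear coordinates on $\mathbb{R}^n$.

\begin{thm}[\cite{K}, Sections 6 and 7]\label{thm:K}
There is an $L_\infty$-morphism $K$ from multivector fields to polydifferential operators, both with coefficients in
$\CC[[z]]$, such that
\begin{enumerate}
\item $K_1$ is the Hochschild--Kostant--Rosenberg (HKR) map, which is the identity on functions and on vector fields;
\item $K$ is $GL_n(\mathbb{R})$-equivariant;
\item for $r\geq2$, $K_r$ vanishes if all of its arguments are vector fields;
\item for $r\geq2$, $K_r$ vanishes if one of its arguments is a linear vector field.
\end{enumerate}
\end{thm}

We also need the shape of the formula for $K$ given in loc.\ cit. The function $K_r(u_1,\dots,u_r)(f_1,\dots,f_m)$ is
a finite sum over oriented graphs with $r+m$ vertices, labelled by the $u_i$ and $f_j$, and with $2r+m-2$ edges. Each
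edge starts at an index of some $u_i$ and differentiates the label at its end. The coefficient of a graph is a
multiple of the integral of a product of $1$-forms, one for each edge, depending only on the positions of the two ends
of that edge. The integral is taken over the space of configurations of $r$ points in the upper half plane and $m$
points on the real line, modulo dilations and real translations. This space has dimension $2r+m-2$.

\subsection{Constants}
The following property is well known; cf.\ \cite{S}.

\begin{lemma}\label{lemma:constants}
The values of $K$ are normalized cochains. For $r\geq2$, $K_r$ vanishes if one of its arguments is a constant
function.
\end{lemma}
\begin{proof}
Suppose that a vertex is labelled by a constant function, and is either some $f_j$ or, with $r\geq2$, some $u_i$. No
edge starts at this vertex, and an edge ending there contributes zero. So only graphs in which the vertex is isolated
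matter. For such a graph the integrand is pulled back from the space of configurations of the remaining points, at
least one of which is in the upper half plane. That space has dimension less than $2r+m-2$, so the integrand vanishes.
\end{proof}

\section{Formality for the twisted Hochschild complex}\label{sec:twisted}

\subsection{$L_\infty$-structures on multivectors}
We treat $X$ and $Y$ together. Let $(V,P,\Omega)$ be one of the triples
\[
\bigl(V^\bullet(\cO_X),\ \cO_X,\ \cA_X^\bullet\bigr),\qquad
\bigl(\DR(V^\bullet(\cJ_X)),\ \cA_X^\bullet\otimes\cJ_X,\ \Omega^\bullet_Y\bigr).
\]
In the first case we call the local coordinates $y^i$, put $\nabla=0$ and $\hd=d$, and assign type $(0,q)$ to
$q$-forms. In both cases $P$ is a subalgebra of $V$ and of $\Omega$, we have $[P,P]=0$ and $\nabla y^i=0$, and
$\Omega$ is locally the exterior algebra over $P$ on the $dy^i$. Let $\iota_i$ be the odd derivation of $\Omega$ which
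kills $P$ and sends $dy^j$ to $\delta_i^j$.

For a point $\pi$ of $\Gamma(X;V)$ put
\[
F(\pi)=\nabla\pi+\tfrac12[\pi,\pi],\qquad D_\pi=\nabla+[\pi,\cdot\,].
\]
Then $D_\pi$ is an odd derivation of the product, and as in any DGLA
\begin{equation}\label{eq:bianchi}
D_\pi^2=[F(\pi),\cdot\,],\qquad D_\pi F(\pi)=0,\qquad F'_\pi(v)=(-1)^{|v|}D_\pi v .
\end{equation}
Let $\pi^\sharp\colon\Omega\to\Lambda\otimes V$ be the homomorphism of graded algebras which is the identity on $P$
and sends $dy^i$ to $[\pi,y^i]$. By the chain rule,
\begin{equation}\label{eq:sharp}
\pi^\sharp(\hd f)=[\pi,f],\qquad \pi^\sharp(df)=D_\pi f\qquad(f\in P).
\end{equation}
In particular $\pi^\sharp$ does not depend on the coordinates. For $\alpha$ of type $(p,q)$ the expression
$\pi^\sharp\alpha$ is homogeneous of degree $q$ in $\pi$. Its derivative along $v$ is
\begin{equation}\label{eq:derivative}
\partial_v\alpha:=[v,y^i]\,\pi^\sharp(\iota_i\alpha).
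\end{equation}

\begin{lemma}\label{lemma:identities}
For homogeneous $\alpha,\beta\in\Omega$,
\begin{align}
D_\pi(\pi^\sharp\alpha)-\pi^\sharp(d\alpha)&=\partial_{F(\pi)}\alpha,\label{eq:I}\\
\partial_{\pi^\sharp\alpha}\beta&=(-1)^{|\alpha||\beta|}\,\partial_{\pi^\sharp\beta}\alpha.\label{eq:II}
\end{align}
\end{lemma}
\begin{proof}
As functions of $\alpha$, both sides of \eqref{eq:I} are odd derivations along the homomorphism $\pi^\sharp$. Both
vanish on $P$, by \eqref{eq:sharp} and \eqref{eq:derivative}. On $dy^i$ they equal $D_\pi^2y^i$ and $[F(\pi),y^i]$,
which agree by \eqref{eq:bianchi}.

The operators $[y^i,\cdot\,]$ are anticommuting odd derivations which kill $P$, and $[v,y^i]=(-1)^{|v|}[y^i,v]$. Hence
the even elements $h^{ij}=[y^i,[y^j,\pi]]$ are skew symmetric in $i,j$, and the chain rule gives
$[\pi^\sharp\alpha,y^i]=(-1)^{|\alpha|}h^{ij}\pi^\sharp(\iota_j\alpha)$. Therefore
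\[
\partial_{\pi^\sharp\alpha}\beta=(-1)^{|\alpha|}\,h^{ij}\,\pi^\sharp(\iota_j\alpha\wedge\iota_i\beta).
\]
Exchanging $\alpha$ and $\beta$ multiplies the right hand side by
\[
(-1)^{|\alpha|+|\beta|}\cdot(-1)\cdot(-1)^{(|\alpha|-1)(|\beta|-1)}=(-1)^{|\alpha||\beta|}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:structure}
If $\alpha\in\Gamma(X;\Omega^3)$ is closed and has no component of type $(3,0)$, then
\[
Q_\alpha(\pi)=F(\pi)-\pi^\sharp\alpha
\]
is an $L_\infty$-structure on $\Gamma(X;V)[1]$.
\end{cor}
\begin{proof}
The assumption on the type says that $Q_\alpha$ has no constant term. With $q=Q_\alpha(\pi)$, formula
\eqref{eq:bianchi} gives
\[
(Q_\alpha)'_\pi(q)=-D_\pi q-\partial_q\alpha
=\bigl(D_\pi(\pi^\sharp\alpha)-\partial_{F(\pi)}\alpha\bigr)+\partial_{\pi^\sharp\alpha}\alpha .
\]
The first summand is $\pi^\sharp(d\alpha)=0$ by \eqref{eq:I}. The second vanishes by \eqref{eq:II}, since $\alpha$ is
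odd.
\end{proof}

\begin{notation}
We denote this $L_\infty$-algebra by $\fs(\cO_X)_\alpha$ in the first case and by $\fs_\DR(\cJ_X)_\alpha$ in the
second.
\end{notation}

\begin{remark}\label{rem:scaling}
For $1$-forms $\alpha_i$ on $X$ we have
\[
-\pi^\sharp(\alpha_1\wedge\alpha_2\wedge\alpha_3)=
\langle\alpha_1,\pi\rangle\wedge\langle\alpha_2,\pi\rangle\wedge\langle\alpha_3,\pi\rangle ,
\]
where $\langle\ ,\ \rangle$ is the contraction. So the ternary operation of $\fs(\cO_X)_H$ is the operation $\Phi(H)$
of \cite{BGNT09}, up to a nonzero constant. The constant is irrelevant: for $c\in\CC^\times$, multiplication of
$k$-vectors by $c^{k-1}$ is a strict isomorphism $\fs(\cO_X)_{cH}\to\fs(\cO_X)_H$. For the same reason Theorem
\ref{thm:main} does not depend on the sign conventions for $[\cS]_{dR}$ and for the twist by $\oB$.
\end{remark}

\subsection{Gauge transformations}

\begin{lemma}\label{lemma:gauge}
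Let $\alpha\in\Gamma(X;\Omega^3_Y)$ be as in Corollary \ref{cor:structure}, and let $\beta\in\Gamma(X;\Omega^2_Y)$
have no component of type $(2,0)$. Then the time one flow $\varphi_\beta$ of the equation
\begin{equation}\label{eq:flow}
\dot\pi_t=\pi_t^\sharp\beta
\end{equation}
is an $L_\infty$-isomorphism $\fs_\DR(\cJ_X)_\alpha\to\fs_\DR(\cJ_X)_{\alpha+d\beta}$.
\end{lemma}
\begin{proof}
The map $\pi\mapsto\pi^\sharp\beta$ is the sum of a linear term, which raises the degree of forms on $X$, and a
quadratic term. Filter $\Lambda\otimes\Gamma(X;V)$ by the sum of the $\fn$-adic order and the degree of forms on $X$.
This filtration is finite, and if two points agree to order $r$, then their images agree to order $r+1$. So Picard
iteration terminates, and \eqref{eq:flow} has a unique solution, polynomial in $t$, with given $\pi_0$. The same
iteration shows that $\varphi_\beta\colon\pi_0\mapsto\pi_1$ is a formal map. Its inverse is $\varphi_{-\beta}$.

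Put $\alpha_t=\alpha+t\,d\beta$ and $q_t=Q_{\alpha_t}(\pi_t)$. Applying \eqref{eq:I} and \eqref{eq:II} at the point
$\pi_t$, we find
\begin{align*}
\dot q_t&=D_{\pi_t}(\pi_t^\sharp\beta)-\pi_t^\sharp(d\beta)-\partial_{\pi_t^\sharp\beta}\alpha_t\\
&=\partial_{F(\pi_t)}\beta-\partial_{\pi_t^\sharp\alpha_t}\beta=\partial_{q_t}\beta .
\end{align*}
This says that $\pi_t+\varepsilon q_t$ is again a solution of \eqref{eq:flow}. Hence
$\varphi_\beta(\pi_0+\varepsilon q_0)=\pi_1+\varepsilon q_1$, which is \eqref{eq:morphism}.
\end{proof}

\subsection{Passage to jets}
For $B\in\Gamma(X;\cA^2_X\otimes\cJ_X)$ with $\nabla\oB=0$ consider the DGLA
\[
\mathfrak{t}_{\oB}=\bigl(\Gamma(X;\cA_X^\bullet\otimes V^\bullet(\cJ_X))[1],\ \nabla+[B,\cdot\,]\bigr).
\]

\begin{prop}\label{prop:jets}
For every closed $3$-form $H$ on $X$ there exist a section $B\in\Gamma(X;\cA^2_X\otimes\cJ_X)$ with $\nabla B=H$ and
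an $L_\infty$-quasi-isomorphism $\fs(\cO_X)_H\to\mathfrak{t}_{\oB}$.
\end{prop}
\begin{proof}
Choose a Riemannian metric. On a neighborhood of the diagonal, the short geodesics give a homotopy between $\pr_1$ and
$\pr_2$. So $\pr_1^*H-\pr_2^*H$ is exact there, and Taylor expansion of a primitive gives
$\tau\in\Gamma(X;\Omega^2_Y)$ with
\[
d\tau=\pr_1^*H-\pr_2^*H .
\]
Let $B$ be the component of $\tau$ of type $(2,0)$, and let $\beta=\tau-B$. The component of type $(3,0)$ of the last
equation is $\nabla B=H$. Consequently
\[
\pr_2^*H+d\beta=\pr_1^*H-dB=-\hd B .
\]
By \eqref{eq:sharp}, $Q_{-\hd B}(\pi)=F(\pi)+[B,\pi]$, that is, $\fs_\DR(\cJ_X)_{-\hd B}=\mathfrak{t}_{\oB}$. Now
consider
\[
\fs(\cO_X)_H\xrightarrow{\ j^\infty\ }\fs_\DR(\cJ_X)_{\pr_2^*H}\xrightarrow{\ \varphi_\beta\ }\mathfrak{t}_{\oB}.
\]
The first arrow is the substitution of $y$ for the coordinates of $X$. It preserves products and brackets, and
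$\nabla j^\infty=0$, so it is a strict morphism. Since $\pr_2^*H$ has type $(0,3)$, the differential of the middle
algebra is $\nabla$, and $j^\infty$ is a quasi-isomorphism by \eqref{eq:spencer}. The second arrow is an isomorphism
by Lemma \ref{lemma:gauge}.
\end{proof}

\subsection{Kontsevich's morphism with a twist}

\begin{prop}\label{prop:twist}
If $B\in\Gamma(X;\cA^2_X\otimes\cJ_X)$ satisfies $\nabla B=H\in\Gamma(X;\cA^3_X)$, then there is an
$L_\infty$-quasi-isomorphism $\mathfrak{t}_{\oB}\to\fg_\DR(\cJ_X)_{\oB}$.
\end{prop}
\begin{proof}
The exponential map of a Riemannian metric identifies the $\cO_X$-algebra $\cJ_X$ with the completed symmetric algebra
of the cotangent bundle. A real frame over an open set $U$ therefore gives $\cJ_X|_U=\cO_U[[z]]$, and a change of
frame acts linearly on $z$. Let $d_U$ be the de Rham differential acting on the coefficients. The difference
$\nabla-d_U$ is a continuous $\cO_U$-linear derivation, so it is a $1$-form $\Theta$ with values in formal vector
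fields. On multivectors and on cochains we have $\nabla=d_U+[\Theta,\cdot\,]$, and flatness means that
$d_U\Theta+\frac12[\Theta,\Theta]=0$. Put
\[
F_T(\pi)=d_U\pi+\tfrac12[\pi,\pi],\qquad F_C(\mu)=d_U\mu+\delta\mu+\tfrac12[\mu,\mu]
\]
for forms with values in multivectors and in cochains, respectively.

The $K_r$ are polydifferential operators in $z$ with constant coefficients. They extend $\cA^\bullet_U$-linearly to
maps from $\cA^\bullet_U\otimes V^\bullet(\cJ_X)$ to $\cA^\bullet_U\otimes\oC^\bullet(\cJ_X)$ (Lemma
\ref{lemma:constants}), which commute with $d_U$. So
\begin{equation}\label{eq:K}
F_C(K(\pi))=K'_\pi(F_T(\pi)).
\end{equation}
Let $a=\Theta+B$. This element has total degree two and positive degree as a form. Thus $K(a+\pi)$ is a finite sum for
every point $\pi$, and \eqref{eq:K}, being a consequence of multilinear identities, holds with $a+\pi$ in place of
$\pi$. Define
\[
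K^a(\pi)=K(a+\pi)-a .
\]

\emph{$K^a$ has no constant term.} The value of $K_r$ on $k$ functions and $r-k$ vector fields is a cochain of degree
$2-r-k$. For $r\geq2$ this number is negative unless $r=2$ and $k=0$, and then the value is zero by Theorem
\ref{thm:K}(3). Hence $K(a)=K_1(a)=a$.

\emph{$K^a$ is a morphism.} Functions and vector fields have the same brackets as multivectors and as cochains, and
$\delta$ kills them. Therefore
\[
F_T(a)=F_C(a)=d_U\Theta+\tfrac12[\Theta,\Theta]+\nabla B=H .
\]
If $Q_T$ and $Q_C$ denote the structures of $\mathfrak{t}_{\oB}$ and $\fg_\DR(\cJ_X)_{\oB}$, it follows that
\[
F_T(a+\pi)=H+Q_T(\pi),\qquad F_C(a+\mu)=H+Q_C(\mu).
\]
The form $H$ does not depend on $z$, so $K'_{a+\pi}(H)=K_1(H)=H$ by Lemma \ref{lemma:constants}. Now \eqref{eq:K} at
$a+\pi$ reads
\[
H+Q_C(K^a(\pi))=H+(K^a)'_\pi(Q_T(\pi)),
\]
and cancelling $H$ gives \eqref{eq:morphism}.

\emph{$K^a$ is globally defined.} By Theorem \ref{thm:K}(2) the fiberwise map $K$ is independent of the frame. A
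change of frame adds to $\Theta$ a $1$-form $\ell$ with values in linear vector fields. By Theorem \ref{thm:K}(4),
$K(a+\ell+\pi)=K(a+\pi)+\ell$, so $K^{a+\ell}=K^a$.

\emph{$K^a$ is a quasi-isomorphism.} Filter both complexes by the degree of forms; this filtration is finite. On the
associated graded complexes the differentials are $0$ and $\delta$, and the linear term of $K^a$ is the HKR map
\[
\Gamma(X;\cA^p_X\otimes V^\bullet(\cJ_X))\to\Gamma(X;\cA^p_X\otimes\oC^\bullet(\cJ_X)).
\]
Over $U$, the map $V^\bullet(\cJ_X)\to\oC^\bullet(\cJ_X)$ is obtained by completed tensor product with $\cO_U[[z]]$
from the HKR map for constant coefficients. The latter is a quasi-isomorphism of complexes of vector spaces, hence a
homotopy equivalence. So the map of sheaves is locally an $\cO_X$-linear homotopy equivalence. Since all the sheaves
are fine, the displayed map is a quasi-isomorphism.
\end{proof}

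Composing the morphisms of Propositions \ref{prop:jets} and \ref{prop:twist} we obtain:

\begin{thm}\label{thm:quism}
For every closed $3$-form $H$ on $X$ there is a section $B\in\Gamma(X;\cA^2_X\otimes\cJ_X)$ with $\nabla B=H$ and an
$L_\infty$-quasi-isomorphism
\[
\fs(\cO_X)_H\to\fg_\DR(\cJ_X)_{\oB},
\]
given by the formula \eqref{eq:formula}.
\end{thm}

\section{Application to deformation theory}\label{sec:application}

\begin{thm}\label{thm:main}
Let $\cS$ be a twisted form of $\cO_X$ and let $H$ be any closed $3$-form in the class $[\cS]_{dR}$. Then there are
equivalences of $2$-groupoids
\[
\MC^2(\fs(\cO_X)_H\otimes\fm_R)\cong\Def(\cS)(R),
\]
natural in the Artin algebra $R$ with maximal ideal $\fm_R$.
\end{thm}
\begin{proof}
Take $B$ and the quasi-isomorphism from Theorem \ref{thm:quism}; neither depends on $R$. By Lemma \ref{lemma:class},
$\oB$ represents $[\cS]$. Theorems \ref{thm:invariance} and \ref{thm:BGNT} now give equivalences
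\[
\MC^2(\fs(\cO_X)_H\otimes\fm_R)\cong\MC^2(\fg_\DR(\cJ_X)_{\oB}\otimes\fm_R)\cong\Def(\cS)(R),
\]
both natural in $R$.
\end{proof}

\begin{remark}
The objects on the left are the bivector fields $\pi\in\Gamma(X;\bigwedge^2\cT_X)\otimes\fm_R$ with
$\frac12[\pi,\pi]=\pi^\sharp H$, that is, the twisted Poisson structures of \cite{SW}. Formula \eqref{eq:formula}
expresses the corresponding Maurer--Cartan element of $\fg_\DR(\cJ_X)_{\oB}\otimes\fm_R$ through Kontsevich's graphs.
The only choices involved are a metric and a primitive of $\pr_1^*H-\pr_2^*H$.
\end{remark}

\end{document}
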